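\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\arccosh}{arccosh}
\def\L{{\cal L}}
\def\E{{\cal E}}
\def\N{{\cal N}}
\def\pa{\partial}

\begin{document}

\title{Initial conditions for Inflation in an inhomogeneous Gowdy Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive explicit conditions for adequate inflation in universes with Gowdy symmetry, where the inflaton and both polarizations of gravitational waves may vary along one direction with any amplitude and wavelength. The full Einstein equations are treated analytically, and the results apply to chaotic, monodromy, Higgs and Starobinsky inflation. We prove that a field released from rest never falls below the slow-roll trajectory issuing from its smallest initial value. For plateau potentials, an initial downhill velocity of at most $k$ per e-fold lowers this trajectory by no more than $\sqrt{2/3}\,\arccosh(H_i/H_\infty)+3k/2$, where $H_i$ and $H_\infty$ are the initial and plateau Hubble rates. This bound is independent of gradients and gravitational waves, and its coefficient $\sqrt{2/3}$ is optimal. We also show that inflation can begin from the {\em minimum} of a plateau potential without homogeneity. Every initial profile whose mean momentum points towards the plateau gives arbitrarily many e-folds, at every point of space, once the initial energy scale is high enough.
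\end{abstract}

\maketitle

\section{Introduction}

Inflation was proposed in order to explain why the universe is so smooth and flat \cite{early}. The explanation is convincing only if inflation can start in a universe which is not already smooth.

Within flat FRW cosmology the question of initial conditions is well understood \cite{belinsky,CKL,CMRV}. Mishra, Sahni and Toporensky \cite{MST} determined numerically which initial field values give 60 e-folds in several models, including Starobinsky and Higgs inflation \cite{star,higgs}. They found that on a plateau potential the inflaton can start even from the minimum, and they concluded that inflation becomes more robust as the initial energy scale grows. They left inhomogeneous universes aside.

Inhomogeneous universes have mostly been studied by simulation. Many simulations find that inflation survives large gradients when the field starts on a sufficiently wide flat region \cite{planar,East,NR}. Others find that the growth of gradients before inflation is a serious obstacle, especially for plateau potentials \cite{GIS,Shterenberg}. The outcome can depend on the phase of the gravitational waves as well as on their energy \cite{phase}, and small-scale fluctuations about the minimum have not been found to trigger inflation \cite{Joana}.

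The theorems for large inhomogeneities known to us avoid the possibility that the field leaves the plateau. Those of \cite{KS,AR} assume a cosmological constant. Radermacher \cite{Rad} proved global existence in $T^2$ symmetry for any non-negative potential, but obtained the late-time behaviour for a constant one. Wang and Senatore \cite{WS} proved exponential volume growth in a wider symmetry class than ours, assuming that the potential stays between two positive constants whose ratio is less than $3/2$. None of these results gives a number of e-folds for the models of \cite{MST}.

In this paper we obtain such numbers for Gowdy spacetimes \cite{Gowdy}, with no restriction on the size of the inhomogeneities. Section \ref{sec:method} sets out our method, which rests on a minimum principle for the inflaton. Section \ref{sec:power} treats a class of potentials which includes the power laws. Section \ref{sec:plateau} contains the two main results: a threshold for plateau inflation with the optimal dependence on the energy scale, and a proof of inflation from the minimum. Section \ref{sec:discussion} discusses their scope.

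We set the reduced Planck mass to one. Subscripts $n,\theta,r,u,v$ denote partial derivatives.

\section{Methodology}
\label{sec:method}

A Gowdy universe on the three-torus has the metric
\begin{equation}
ds^2=\frac{1}{H^2}\Big(-dn^2+\frac{d\theta^2}{c^2}\Big)+r\left[e^{P}(dx+Q\,dy)^2+e^{-P}dy^2\right],\qquad r=e^{2n},
\label{metric}
\end{equation}
where $H,c,P,Q$ and the inflaton $\phi$ depend on $(n,\theta)$. The time $n$ counts e-folds of the symmetry surfaces, $H$ is their local Hubble rate, and $c$ is the comoving Hubble radius. We collect the inflaton and the gravitational waves into $\Phi=(\phi,P,Q)$, with the field-space metric
$|d\Phi|^2=d\phi^2+\frac12(dP^2+e^{2P}dQ^2)$, and let ${\bf e}$ be the unit vector along $\phi$. Define
\begin{equation}
D_\pm=\pa_n\pm c\,\pa_\theta,\qquad w=\frac{V(\phi)}{H^2},\qquad \E=\frac14\left(|D_+\Phi|^2+|D_-\Phi|^2\right).
\end{equation}
Thus $H^2\E$ is the sum of the kinetic, gradient and gravitational wave energy densities. The field equations are (see Appendix \ref{app:eq})
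\begin{align}
\pa_n\ln c&=2-w, \label{c}\\
D_\pm\ln H^2&=w-3-\tfrac12|D_\pm\Phi|^2, \label{H}\\
D_\mp D_\pm\Phi&=(1-w)D_\pm\Phi-D_\mp\Phi-\frac{V'}{H^2}\,{\bf e}, \label{Phi}
\end{align}
where the outer derivative in (\ref{Phi}) is covariant in field space. The $\phi$ component of (\ref{Phi}) reads
\begin{equation}
\L\phi=-\frac{V'}{H^2},\qquad \L\psi\equiv\psi_{nn}+w\psi_n-c\,(c\,\psi_\theta)_\theta .
\label{KG}
\end{equation}
We use one published theorem: if $V$ is smooth and non-negative, then smooth initial data have a unique smooth solution for all $n\ge0$ \cite{Rad}.

Initial conditions are set at $n=0$. We choose $\theta$ so that $c=1$ there, and the period $\ell_0$ of $\theta$ is then the size of the universe in initial Hubble lengths. The data are periodic functions $\Phi$, $\Phi_n$ and $H>0$, subject only to the constraint $\pa_\theta\ln H^2=-\Phi_n\cdot\Phi_\theta$. We call $(\ell_0,\Phi,\Phi_n)$ the {\em profile}. It fixes $H$ up to a constant factor, which sets the energy scale. On the initial slice we write
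\begin{equation}
H_i=\max H,\qquad H_m=\min H,\qquad M_0=\max\big\{1,\ \max|D_\pm\Phi|\big\}.
\end{equation}
The initial inflaton enters our bounds through its {\em floor},
\begin{equation}
m(k)=\inf_{A\le B}\ \frac12\Big[\phi(0,A)+\phi(0,B)+\int_A^B\big(\phi_n(0,\theta)-k\big)\,d\theta\Big].
\label{floor}
\end{equation}
This is the infimum of d'Alembert's flat-space solution with data $(\phi,\phi_n-k)$. It never exceeds $\min\phi(0,\cdot)$, and it equals $\min\phi(0,\cdot)$ if $\phi_n\ge k$ everywhere. It is finite whenever $k\le\langle\phi_n\rangle$, the average of $\phi_n(0,\cdot)$ over $\theta$.

We say that the universe {\em inflates} at a point if $w>2$ and $\E<1$ there. The comoving Hubble radius is then shrinking, and the potential is more than twice all other energy combined. In flat FRW $\E=3-w=-\dot H/H^2$, so both conditions reduce to $\ddot a>0$. We let $N_e$ be the length of the longest interval of $n$ during which {\em every} point of space inflates. As in \cite{MST}, inflation is adequate if $N_e\ge60$.

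Throughout, $V$ is smooth and non-negative, and there is a value $\phi_*$ such that
\begin{equation}
V>0,\qquad 0<\lambda\equiv V'/V\le\tfrac14,\qquad \lambda'\le0\qquad\text{for }\phi\ge\phi_*.
\label{V}
\end{equation}
We put $V_*=V(\phi_*)$. The slow-roll trajectory from $\phi_1>\phi_*$ solves $F'=-\lambda(F)$ with $F(0)=\phi_1$. It reaches $\phi_*$ after
\begin{equation}
\N(\phi_1)=\int_{\phi_*}^{\phi_1}\frac{d\phi}{\lambda(\phi)}
\end{equation}
e-folds. For $\phi\ge\phi_*$, equation (\ref{H}) gives
\begin{equation}
D_\pm\ln w\ \ge\ 3-w+\lambda D_\pm\phi+\tfrac12(D_\pm\phi)^2\ \ge\ \bar a-w,\qquad \bar a\equiv\tfrac{95}{32}.
\label{logistic}
\end{equation}
The first lemma says that inflation must set in if the field stays above $\phi_*$. It is proved in Appendix \ref{app:onset} by light-cone estimates of the kind used in \cite{AR,Rad}.

\begin{lemma}\label{lem:onset}
Let $\phi\ge\phi_*$ for $n_0\le n\le\bar n$. Suppose that $w\ge w_0$ and $|D_\pm\Phi|\le M$ at $n=n_0$, where $0<w_0\le1\le M$. Put $t=n-n_0$ and $\mu(t)=1+(w_0/\bar a)(e^{\bar at}-1)$. Then on this interval $w\ge\mu'/\mu$ and $|D_\pm\Phi|\le Me^{2t}$. Moreover, every point inflates once
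\begin{equation}
t\ge T(M,w_0)\equiv1.04\,\ln(5M/w_0).
\end{equation}
\end{lemma}

The real difficulty is to keep the field above $\phi_*$. Unroll the $\theta$ circle and follow the light rays $\gamma_\pm$, tangent to $D_\pm$, from a point $p$ back to the initial slice. They arrive at $\theta=A$ and $\theta=B\ge A$ respectively, and enclose a triangle ${\cal T}$. Define
\begin{equation}
I[\psi](p)=2r(p)\,\psi(p)-\int_{\gamma_+}\psi\,dr-\int_{\gamma_-}\psi\,dr ,
\end{equation}
with both rays oriented to the future.

\begin{lemma}\label{lem:min}
(i) For smooth $\psi$,
\begin{equation}
I[\psi](p)=\psi(0,A)+\psi(0,B)+\int_A^B\psi_n(0,\theta)\,d\theta+\iint_{\cal T}\frac rc\,\L\psi\;dn\,d\theta .
\label{mean}
\end{equation}
(ii) Let $\psi$ be bounded and piecewise continuous on $0\le n\le\bar n$. If at each point either $\psi\ge\varepsilon$ or $I[\psi]\ge2\varepsilon$, then $\psi\ge\varepsilon$ everywhere.
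\end{lemma}

\begin{proof}
(i) By (\ref{c}), $\pa_n(r/c)=w\,r/c$. Hence the form $\omega=(r/c)\psi_n\,d\theta+rc\,\psi_\theta\,dn$ satisfies $d\omega=(r/c)\L\psi\,dn\wedge d\theta$. On $\gamma_\pm$ we have $d\theta=\pm c\,dn$ and so $\omega=\pm r\,d\psi$. Stokes' theorem gives
\[
\int_{\gamma_+}r\,d\psi+\int_{\gamma_-}r\,d\psi=\int_A^B\psi_n\,d\theta+\iint_{\cal T}\frac rc\,\L\psi\;dn\,d\theta ,
\]
and integration by parts along the rays gives (\ref{mean}).

(ii) Suppose that $b=\inf\psi<\varepsilon$. The measure $dr$ is positive and has mass $r(p)-1$ on each ray. So $I[\psi]\ge2\varepsilon$ implies $r\psi\ge\varepsilon+(r-1)b$, and hence $\psi\ge b+(\varepsilon-b)e^{-2\bar n}$. The last inequality also holds where $\psi\ge\varepsilon$. It therefore holds everywhere, which contradicts the definition of $b$.
\end{proof}

In particular, if $\L\psi\ge0$ and the initial terms in (\ref{mean}) are always at least $2\varepsilon$, then $\psi\ge\varepsilon$. This remains true if $\psi$ is continuous and $\psi_n$ jumps upwards across a slice of constant $n$, since the jump adds a positive term to (\ref{mean}).

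Minimum principles obtained by integrating over a characteristic triangle are classical \cite{maxp}, and have been used with comparison functions for the telegraph equation \cite{telegraph}. What matters here is that the geometry enters (\ref{mean}) only through positive weights. We need not solve for it, and the gravitational waves drop out.

\section{Inflation with Power-law and other Log-concave Potentials}
\label{sec:power}

Condition (\ref{V}) holds for chaotic and monodromy potentials $V\propto|\phi|^q$, smoothed at the origin if necessary. For these $\phi_*=4q$ and $\N(\phi)=(\phi^2-\phi_*^2)/2q$. It also holds for the plateau potentials of the next section. In Theorems \ref{thm:1} and \ref{thm:2} we put $w_0=\min\{1,V_*/H_i^2\}$.

\begin{theorem}\label{thm:1}
Let $k\ge0$, and suppose that
\begin{equation}
\phi_*<\phi_1<m(-k)-\Delta_1,\qquad \Delta_1=k\,\frac{\ln(\bar a/w_0)}{\bar a-w_0}.
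\end{equation}
Let $F$ be the slow-roll trajectory from $\phi_1$. Then
\begin{equation}
\phi(n,\theta)>F(n)\quad\text{for }0\le n\le\N(\phi_1),\qquad\text{and}\qquad N_e\ge\N(\phi_1)-T(M_0,w_0).
\label{concl}
\end{equation}
\end{theorem}

\begin{proof}
Take $\mu$ from Lemma \ref{lem:onset} with $n_0=0$, and set $G(n)=F(n)+k\int_n^\infty dn'/\mu(n')$. Then $G(0)=\phi_1+\Delta_1$ and $G'(0)\le-k$. With $\varepsilon=m(-k)-\phi_1-\Delta_1>0$, the initial terms in (\ref{mean}) for $\psi=\phi-G$ are therefore at least $2\varepsilon$.

Suppose that $\phi\ge G$ up to some time $\bar n\le\N(\phi_1)$. Then $\phi\ge F\ge\phi_*$, so $w\ge\mu'/\mu$ by Lemma \ref{lem:onset}. Using (\ref{V}),
\begin{equation}
\L G=\lambda(F)\lambda'(F)-w\lambda(F)+\frac k\mu\Big(\frac{\mu'}{\mu}-w\Big)\le-w\lambda(F)\le-w\lambda(\phi)=\L\phi .
\label{sub}
\end{equation}
Lemma \ref{lem:min} gives $\phi-G\ge\varepsilon$ up to $\bar n$. By continuity $\phi-G$ can never reach zero. The bound on $N_e$ follows from Lemma \ref{lem:onset}.
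\end{proof}

For a field released from rest we may take $k=0$, and $m(0)$ is its smallest initial value. The field then stays above the slow-roll trajectory from that value, however large the gradients are. These enter only the waiting time $T$, and only logarithmically. Within Gowdy symmetry, this proves the criterion suggested by the simulations of \cite{East}: inflation begins when the initial range of the field lies far enough inside the flat region.

\section{Higgs and Starobinsky Inflation}
\label{sec:plateau}

We call $V$ a {\em plateau potential} if it satisfies (\ref{V}) and there is a constant $V_0\equiv3H_\infty^2$ such that $V\le V_0$ for $\phi\ge\phi_*$ and $V_*>\frac23V_0$. The Starobinsky potential in the Einstein frame is
\begin{equation}
V=V_0\big(1-e^{-\beta\phi}\big)^2,\qquad \beta=\sqrt{2/3},\qquad V_0=9.6\times10^{-11},
\label{staro}
\end{equation}
with the normalization of \cite{MST}. For Higgs inflation we follow \cite{MST} in replacing $\phi$ by $|\phi|$, and we smooth the result near the origin, where the exact potential is smooth. In both models $\lambda=2\beta/(e^{\beta\phi}-1)$, so that $e^{\beta\phi_*}=1+8\beta$, $V_*=0.752\,V_0$ and
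\begin{equation}
\N(\phi)=\tfrac34\big[e^{\beta\phi}-e^{\beta\phi_*}-\beta(\phi-\phi_*)\big].
\label{Nstaro}
\end{equation}

\subsection{Generality of inflation on the plateau}

Flat FRW data have $|\phi_n|\le\sqrt6$. For $k=\sqrt6$ the loss $\Delta_1$ grows about twice as fast with $\ln H_i$ as the FRW displacement. The reason is that Theorem \ref{thm:1} ignores the effect of the moving field on $H$. Including this effect gives the optimal rate.

\begin{theorem}\label{thm:2}
Let $V$ be a plateau potential, $k\ge0$ and $H_i\ge H_\infty$. Then (\ref{concl}) holds whenever
\begin{equation}
\phi_*<\phi_1<m(-k)-\Delta_2,\qquad \Delta_2=\sqrt{\tfrac23}\,\arccosh\frac{H_i}{H_\infty}+\frac32\,k .
\label{Delta2}
\end{equation}
\end{theorem}

The proof divides spacetime into the region $\Omega=\{w>2\}$ and its complement. The boundary between them is not known in advance and can be almost null. The following lemma, proved in Appendix \ref{app:h}, deals with all possible boundaries at once.

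\begin{lemma}\label{lem:h}
Let $\phi\ge\phi_*$ on the slab $0\le n\le\bar n$. Then, within the slab, $\Omega$ contains the causal future of each of its points. There is a piecewise continuous function $h$, with $0\le h\le\frac32$ and $h=0$ outside $\Omega$, such that $I[h](p)\ge B-A$ for every $p\in\Omega$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $\varepsilon=m(-k)-\phi_1-\Delta_2>0$, and suppose that $\phi\ge F$ up to some time $\bar n\le\N(\phi_1)$. Consider
\[
\Psi=\phi-F-\tfrac32k+kh .
\]

First take a point outside $\Omega$. By Lemma \ref{lem:h}, the line of constant $\theta$ beneath it also lies outside $\Omega$. On this line $H^2\ge V_*/2>H_\infty^2$. Equation (\ref{H}) and the inequality of arithmetic and geometric means give
\begin{equation}
-\pa_n\ln H^2=3-w+\E\ \ge\ 3\Big(1-\frac{H_\infty^2}{H^2}\Big)+\frac12\phi_n^2\ \ge\ \sqrt6\,\Big(1-\frac{H_\infty^2}{H^2}\Big)^{1/2}|\phi_n| .
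\label{amgm}
\end{equation}
Equivalently, $|\phi_n|\le-\beta\,\pa_n\arccosh(H/H_\infty)$. Integrating, we find $\phi\ge m(-k)-\beta\arccosh(H_i/H_\infty)$. Since $F\le\phi_1$, it follows that $\Psi\ge\varepsilon$ outside $\Omega$.

Now take $p\in\Omega$. Inequality (\ref{sub}) with $k=0$ shows that $\L(\phi-F)\ge0$. As $F'(0)<0$, equations (\ref{floor}) and (\ref{mean}) give
\[
I\big[\phi-F-\tfrac32k\big]\ \ge\ 2\big[m(-k)-\phi_1-\tfrac32k\big]-k(B-A)\ \ge\ 2\varepsilon-k(B-A).
\]
Adding $kI[h]\ge k(B-A)$, we obtain $I[\Psi]\ge2\varepsilon$.

Lemma \ref{lem:min}(ii) now gives $\Psi\ge\varepsilon$ on the whole slab. Because $h\le\frac32$, this implies $\phi-F\ge\varepsilon$, so $\phi-F$ never reaches zero. Lemma \ref{lem:onset} completes the proof.
\end{proof}

Step (\ref{amgm}) is a timelike relative of the bound of Herderschee and Wall \cite{HW} on field excursions along light rays. It controls the field only while $H>H_\infty$. The term $3k/2$ accounts for the momentum which remains afterwards.

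\subsection{Comparison with the FRW threshold}

The logarithmic displacement of the field during kinetic domination is well known in FRW \cite{CKL,CMRV}. It shows that the coefficient $\sqrt{2/3}$ in (\ref{Delta2}) cannot be lowered.

To see this for (\ref{staro}), take the flat FRW solution which crosses $\phi=0$ with $\phi_n<0$ and $H^2=V_0/2$, and follow it backwards. Then $H$ increases and $w<2$, so there is no inflation and $2<\phi_n^2\le6$. Since $d\ln H/dn=-\phi_n^2/2$, the rate $H$ grows without bound and $d\phi/d\ln H=2/|\phi_n|\ge\beta$. When $H=H_i$ this solution provides data with
\[
m(-\sqrt6)=\phi\ \ge\ \beta\ln(H_i/H_\infty)-0.17 ,
\]
which reach the minimum without having inflated.

Now fix $M_0$, and consider the smallest floor $m(-\sqrt6)$ which guarantees 60 e-folds before the field falls to the minimum. This example, together with Theorem \ref{thm:2} and (\ref{Nstaro}), shows that it equals
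\begin{equation}
\sqrt{\tfrac23}\,\ln\frac{H_i}{H_\infty}+O\Big(\ln\ln\frac{H_i}{H_\infty}\Big)\qquad\text{as }H_i\to\infty .
\end{equation}
To leading order, {\em no Gowdy universe in this class is worse than flat FRW}.

Table \ref{tab} evaluates our formulae at the energy scales used in \cite{MST}. In each row the FRW threshold exceeds $\beta\arccosh(H_i/H_\infty)$ by $5.42$. Our sufficient condition lies about $4.1$ to $4.2$ above the FRW threshold, and it covers every profile with $M_0\le10$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{||c|c|c|c|c|c||}
\hline
$H_i$ & $T$ & $\phi_1$ & $\beta\arccosh(H_i/H_\infty)$ & sufficient floor & FRW threshold \cite{MST}\\
\hline\hline
$3\times10^{-3}$ & 16.3 & 5.78 & 5.69 & 15.2 & 11.11\\ \hline
$3\times10^{-2}$ & 21.1 & 5.85 & 7.57 & 17.1 & 12.99\\ \hline
$3\times10^{-1}$ & 25.9 & 5.92 & 9.45 & 19.1 & 14.87\\ \hline
\end{tabular}
\caption{Values of $m(-\sqrt6)$ which guarantee $N_e\ge60$ in Higgs and Starobinsky inflation when $M_0\le10$. The value $\phi_1$ is chosen so that $\N(\phi_1)\ge60+T$, and the floor is $\phi_1+\Delta_2$ rounded up. Multiplying $M_0$ by ten adds $2.4$ to $T$ and less than $0.05$ to the floor.}
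\label{tab}
\end{center}
\end{table}

\subsection{Inflation from the minimum of the potential}

We now let the field start anywhere, for instance at $\phi=0$, with a mean momentum directed towards the plateau. Choose $0<k\le\langle\phi_n\rangle$ and $\phi_0<m(k)$. Let $\bar V$ be an upper bound for both $V$ and $|V'|$ on $\phi\ge\min\{\phi_0,\phi_*\}$. Define
\begin{equation}
\delta=\max_{n=0}|D_\pm\Phi-k{\bf e}|,\qquad \eta=\frac{k}{3(k+1)},\qquad z(\nu)=\delta e^{2\nu}+\frac k2,\qquad \phi_1(\nu)=\phi_0+k\Big(\nu-\frac1{20}\Big).
\end{equation}
The number $\delta$ measures the departure from uniform motion. It need not be small.

\begin{theorem}\label{thm:3}
Let $V$ be a plateau potential. Suppose that $\nu>0$ satisfies $\phi_1(\nu)>\phi_*$, $\lambda(\phi_1(\nu))\le k/3$ and
\begin{equation}
\ln\frac{\eta H_m^2}{\bar V}\ \ge\ \Big(3+\frac{k^2}2\Big)\nu+\frac{k\,z(\nu)}2+\frac{z(\nu)^2}8 .
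\label{scale}
\end{equation}
Then
\begin{equation}
N_e\ \ge\ \N\big(\phi_1(\nu)\big)-1.04\,\ln\frac{5\bar V\,[1+k+z(\nu)]}{\eta V_*}-1.54\,\ln\big(1+2\ell_0e^{-2\nu}\big).
\label{Nmin}
\end{equation}
\end{theorem}

\begin{proof}
Put $s=\bar V/H^2$ and $\varepsilon=m(k)-\phi_0>0$. Initially $s<\eta<\frac13$, by (\ref{scale}).

{\em Step 1: the field climbs.} Suppose that $\phi\ge\phi_0$ and $s\le\eta$ up to a time $\bar n$. Then $w\le s$ and $|V'|/H^2\le s$. By (\ref{H}), $\pa_n\ln s\ge3-s\ge\frac83$, so that
\[
s\le\bar s(n)\equiv\eta\,e^{-8(\bar n-n)/3}.
\]
Define $G$ by $G(0)=\phi_0$, $G'(0)=k$ and $G''=-(k+1)\bar s$. Since $(k+1)\eta=k/3$, we have $\frac78k\le G'\le k$ and $G(\bar n)\ge\phi_0+k\bar n-\frac3{64}k\ge\phi_1(\bar n)$. Also
\[
\L G\le-(k+1)\bar s+k\bar s=-\bar s\le\L\phi .
\]
Lemma \ref{lem:min} gives $\phi\ge G+\varepsilon\ge\phi_0+\varepsilon$, so the condition $\phi\ge\phi_0$ cannot be the first to fail. As $s$ grows at least exponentially, there is a first time $n_1$ at which $\max_\theta s=\eta$. From now on we take $\bar n=n_1$.

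{\em Step 2: the climb lasts at least $\nu$ e-folds.} By (\ref{Phi}), the vectors $Y_\pm=D_\pm\Phi-k{\bf e}$ obey
\[
D_\mp Y_\pm=(1-w)Y_\pm-Y_\mp-\big(kw+V'/H^2\big){\bf e}.
\]
Evaluating this at a spatial maximum, as in Appendix \ref{app:onset}, shows that $Z=\max_{\theta,\pm}|Y_\pm|$ satisfies $Z'\le2Z+(k+1)\bar s$. Hence
\[
Z(n)\le\delta e^{2n}+\tfrac k2\,e^{-8(n_1-n)/3}\le z(n_1)\,e^{-2(n_1-n)}.
\]
Now $\pa_n\ln s\le3+\E\le3+\frac12(k+Z)^2$. Integrating along the line of constant $\theta$ on which $s$ reaches $\eta$, we find
\[
\ln\frac{\eta H_m^2}{\bar V}\le\Big(3+\frac{k^2}2\Big)n_1+\frac{k\,z(n_1)}2+\frac{z(n_1)^2}8 .
\]
The right side increases with $n_1$, so (\ref{scale}) forces $n_1\ge\nu$.

{\em Step 3: the field stays on the plateau.} Continue $G$ beyond $n_1$ as the slow-roll trajectory from $G(n_1)>\phi_*$. The slope of $G$ jumps downwards at $n_1$, which is allowed by the remark after Lemma \ref{lem:min}. After $n_1$, inequality (\ref{sub}) with $k=0$ gives $\L G\le\L\phi$ as long as $\phi\ge G$. The continuity argument of Theorem \ref{thm:1} then shows that $\phi>G\ge\phi_*$ until the time $n_f=n_1+\N(\phi_1(n_1))$.

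{\em Step 4: no region lags far behind.} Define $n_2$ by $e^{2n_2}=e^{2n_1}+2\ell_0$. We may assume that $n_2\le n_f$, since otherwise the bound found in Step 5 is negative. We claim that $s\ge\eta$ everywhere at time $n_2$.

Suppose instead that $s(p)<\eta$ at a point $p$ of that slice. By (\ref{H}), $D_\pm\ln s\ge3-s>0$ wherever $s\le\eta$. Hence $s<\eta$ throughout the causal past of $p$. In this region $\pa_n\ln s\ge\frac83$, so $\int w\,dn\le\frac38\eta<\frac18$ along lines of constant $\theta$. Equation (\ref{c}) then gives $c\ge r/2$. At time $n_1$ the past of $p$ therefore has width at least
\[
\int_{n_1}^{n_2}r\,dn=\ell_0 .
\]
It covers the whole circle, including the point where $s=\eta$. This is a contradiction.

{\em Step 5: counting e-folds.} At time $n_2$ we have $w=sV/\bar V\ge\eta V_*/\bar V$. Step 2 and Lemma \ref{lem:onset} give $|D_\pm\Phi|\le[1+k+z(n_1)]\,e^{2(n_2-n_1)}$ at that time. We apply Lemma \ref{lem:onset} again, starting from $n_2$, to obtain $N_e\ge n_f-n_2-T$. This is (\ref{Nmin}) with $n_1$ in place of $\nu$. From $\nu$ onwards, the derivative of the right side of (\ref{Nmin}) is at least $k/\lambda-2.08>0$. Since $n_1\ge\nu$, the result follows.
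\end{proof}

\begin{corollary}
For a plateau potential, fix any smooth profile with $\langle\phi_n\rangle>0$. Then $N_e\to\infty$ as the initial energy scale tends to infinity. For an even potential, such as that of Higgs inflation, it suffices that $\langle\phi_n\rangle\ne0$.
\end{corollary}

\begin{proof}
Take $k=\langle\phi_n\rangle$. As $V$ is bounded on the plateau, $\lambda\to0$ and $\N$ grows faster than linearly. The terms subtracted in (\ref{Nmin}) grow at most linearly in $\nu$. So for large $\nu$ the conditions on $\phi_1(\nu)$ hold, and the right side of (\ref{Nmin}) is as large as we please. For such a $\nu$, condition (\ref{scale}) holds once $H_m$ is large enough. If $V$ is even we may replace $\phi$ by $-\phi$.
\end{proof}

Adding a constant to $\phi_n$ preserves the solvability of the constraint, because $\oint\phi_\theta\,d\theta=0$. Profiles with $\langle\phi_n\rangle\neq0$ thus form an open and dense set. Some condition of this kind is necessary, since the data $\phi=\phi_n=0$ never inflate.

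Theorem \ref{thm:3} also applies below the Planck scale. Consider (\ref{staro}) with $\phi\ge0$, $\phi_n\ge k=\sqrt6$, $\delta\le0.01$ and $H_m\ge0.25$. Choose $\phi_0=-0.01$, $\bar V=V_0$ and $\nu=2.45$. The left side of (\ref{scale}) exceeds $18.8$ and the right side is below $18.7$. For any $\ell_0\le10^6$, equation (\ref{Nmin}) gives
\[
N_e\ge82.6-5.4-14.9>60 .
\]
A field starting at the minimum, with inhomogeneities of this size on any wavelength, therefore gives adequate inflation everywhere.

\section{Discussion}
\label{sec:discussion}

The FRW analysis of \cite{MST} identified a threshold beyond which inflation is adequate for either sign of the velocity, and it found that plateau inflation can start from the minimum. We have proved versions of both statements for inhomogeneous solutions of the Einstein equations. The plateau threshold keeps its FRW dependence on the energy scale to leading order. Inflation from the minimum occurs, at high enough energy, for every profile whose mean momentum points towards a plateau.

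These results are compatible with the growth of gradients emphasized in \cite{GIS,Shterenberg}. Our estimates allow gradients to grow and to dominate the expansion. In Gowdy symmetry they cannot drag the field below the bound of Theorem \ref{thm:2}, and they cannot bring down a field which has already climbed the plateau. Effects such as the dependence on wave phase \cite{phase} can shift the threshold only within the range allowed by our bound. We have not addressed the further tests proposed in \cite{Shterenberg}, which concern the residual Weyl curvature and quantum self-reproduction.

The main limitation is the symmetry. Lemma \ref{lem:min} uses the growth of $r$ along both families of light rays, which excludes black hole formation. We have also assumed an initial slice of constant $r$. Our conclusions concern a compact region of spacetime, so by Cauchy stability \cite{Ringstrom} the lower bounds on $\phi$ persist for nearby data with no symmetry. We have no estimate of the size of that neighbourhood.

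Finally, the term $3k/2$ is probably not optimal, and condition (\ref{scale}) is only sufficient. For strongly inhomogeneous profiles it requires $H_m/H_\infty$ to be so large that, with the observed $V_0$, the initial state would be super-Planckian. The true energy scale needed for such profiles remains to be determined.

\appendix

\section{The field equations in areal time}
\label{app:eq}

In \cite{Rad} the $(r,\theta)$ part of the metric is written as $r^{-1/2}e^{\sigma/2}(-dr^2+\alpha^{-1}d\theta^2)$, where we have renamed two variables. In Gowdy symmetry the Einstein and scalar field equations given there are
\begin{gather*}
\frac{\alpha_r}{\alpha}=-4r^{1/2}e^{\sigma/2}V,\qquad
\sigma_r=2r\big(|\Phi_r|^2+\alpha|\Phi_\theta|^2\big)-4r^{1/2}e^{\sigma/2}V,\qquad
\sigma_\theta=4r\,\Phi_r\cdot\Phi_\theta,\\
\nabla_r\big(r\alpha^{-1/2}\Phi_r\big)-\nabla_\theta\big(r\alpha^{1/2}\Phi_\theta\big)=-r^{1/2}\alpha^{-1/2}e^{\sigma/2}V'\,{\bf e},
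\end{gather*}
with $\nabla$ the covariant derivative in field space. The remaining Einstein equation follows from these.

Comparison with (\ref{metric}) gives $H^{-2}=4r^{3/2}e^{\sigma/2}$, $c=2r\alpha^{1/2}$ and $\pa_n=2r\,\pa_r$. The first equation becomes (\ref{c}). The next two become
\[
\pa_n\ln H^2=w-3-\E,\qquad c\,\pa_\theta\ln H^2=-\Phi_n\cdot c\,\Phi_\theta ,
\]
whose sum and difference are (\ref{H}). The last becomes
\[
\nabla_n\Phi_n+w\Phi_n-c\nabla_\theta(c\,\Phi_\theta)=-\frac{V'}{H^2}\,{\bf e}.
\]
Using $\nabla_n\Phi_\theta=\nabla_\theta\Phi_n$ and $c_n=(2-w)c$, we obtain (\ref{Phi}).

\section{The onset of inflation}
\label{app:onset}

We prove Lemma \ref{lem:onset}. Averaging the two inequalities (\ref{logistic}) gives $w_n\ge w(\bar a-w)$. The function $\mu'/\mu$ solves the corresponding equation with initial value $w_0$. Hence $w\ge\mu'/\mu$, and
\begin{equation}
\frac1w\le\frac1{\bar a}+\frac{e^{-\bar at}}{w_0}.
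\label{wlate}
\end{equation}

Let $\lambda_1\le\frac14$ be an upper bound for $\lambda$ on the slab, and let $U(t)=\max_{\theta,\pm}|D_\pm\Phi|$. At a point where the maximum is attained, the $\theta$ derivative of the maximizing norm vanishes. Equation (\ref{Phi}) therefore gives, for the upper right derivative,
\[
U'\le(1-w)U+U+w\lambda_1=2U-w(U-\lambda_1),
\]
with $w$ evaluated at such a point. Whenever $U\ge\lambda_1$ we may replace $w$ by zero, which gives $U\le Me^{2t}$. We may also replace $w$ by $\mu'/\mu$. Comparison with the resulting linear equation gives
\[
U\le\lambda_1+\frac{e^{2t}}{\mu(t)}\Big[M-\lambda_1+2\lambda_1\int_0^t\mu(t')e^{-2t'}dt'\Big].
\]
Since $(w_0/\bar a)e^{\bar at}\le\mu\le1+(w_0/\bar a)e^{\bar at}$ and $\bar a-2=\frac{31}{32}$, this implies
\begin{equation}
U\le\frac{95}{31}\,\lambda_1+\frac{3M}{w_0}\,e^{-31t/32}.
\label{Ulate}
\end{equation}
For $t\ge T$ we obtain $U\le0.77+0.6$, so that $\E\le U^2/2<1$. Equation (\ref{wlate}) gives $w>2.8$. This proves the lemma.

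At later times (\ref{Ulate}) shows that $\E$ falls to $O(\lambda_1^2)$. The volume element $r/(cH)$ grows at the rate $(3+w+\E)/2>2.9$ per unit $n$ for $t\ge T$. The e-folds which we count are thus also e-folds of volume expansion, to within four per cent or better.

\section{Construction of the function $h$}
\label{app:h}

We prove Lemma \ref{lem:h}. By (\ref{logistic}), $D_\pm w>0$ wherever $w=2$. So no future-directed causal curve leaves $\Omega$, and the level set $w=2$ is smooth and spacelike. The past boundary $S$ of $\Omega$ is made up of this level set and of parts of the initial slice. It is therefore a uniformly spacelike Lipschitz graph over its projection to the $\theta$ axis.

Introduce the null coordinates $u=-A$ and $v=B$. Then $n_u,n_v>0$, $D_+=\pa_v/n_v$, $D_-=\pa_u/n_u$ and
\begin{equation}
\frac{d\theta}{c}=n_v\,dv-n_u\,du .
\label{dtheta}
\end{equation}
Equation (\ref{c}) gives $[D_+,D_-]=(w-2)(D_+-D_-)$. In null coordinates this reads
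\begin{equation}
n_{uv}=(w-2)\,n_un_v ,
\label{nuv}
\end{equation}
so $n_{uv}\ge0$ in $\Omega$.

For $p\in\Omega$, let $S_\pm$ be the points where $\gamma_\pm$ meet $S$, and let $\rho_\pm=r(S_\pm)\le r(p)$. Note that $\rho_+$ depends only on $u$ and $\rho_-$ only on $v$. Define
\begin{equation}
h=\frac32-\frac{\rho_++\rho_-}{2r}\quad\text{in }\Omega,\qquad h=0\quad\text{elsewhere}.
\end{equation}
Then $\frac12\le h\le\frac32$ in $\Omega$, and $h$ tends to $\frac12$ at $S$.

Let $S_p$ be the arc of $S$ from $S_+$ to $S_-$. Along the part of $\gamma_+$ above $S_+$, the function $\rho_+$ is constant. The function $\rho_-$ takes the value $\rho(v)$ of $r$ at the point of $S_p$ with the same $v$, and so runs from $\rho_+$ to $\rho_-(p)$. On this part of the ray
\[
r\,dh=-\tfrac12\,d\rho+(\rho_++\rho)\,n_v\,dv .
\]
By (\ref{nuv}), $n_v$ on the ray is at least as large as $n_v$ at the point of $S_p$ with the same $v$. Integrating by parts and dropping the positive term $\rho_+n_v\,dv$, we find
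\[
r(p)h(p)-\int_{\gamma_+}h\,dr=\frac{\rho_+}2+\int_{S_+}^pr\,dh\ \ge\ \frac{\rho_+}2-\frac{\rho_--\rho_+}2+\int_{S_p}r\,n_v\,dv .
\]
The same inequality holds on $\gamma_-$, with $\rho_\pm$ interchanged and $n_u|du|$ in place of $n_v\,dv$. On $S_p$, oriented by increasing $\theta$, we have $dv>0>du$. Adding the two inequalities and using (\ref{dtheta}) gives
\begin{equation}
I[h](p)\ge\frac{\rho_++\rho_-}2+\int_{S_p}\frac rc\,d\theta .
\label{Ih}
\end{equation}

Finally, consider the curve which runs from $(0,A)$ up $\gamma_+$ to $S_+$, along $S_p$, and down $\gamma_-$ to $(0,B)$. It is a graph over $[A,B]$. We have $r/c\ge1$ everywhere, because $r/c=1$ initially and $\pa_n(r/c)=w\,r/c\ge0$. On the two rays $(r/c)|d\theta|=|dr|/2$. Hence
\[
B-A\le\frac{\rho_+-1}2+\int_{S_p}\frac rc\,d\theta+\frac{\rho_--1}2 .
\]
Together with (\ref{Ih}), this gives $I[h](p)\ge B-A$.

\begin{thebibliography}{99}
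\bibitem{early} A. H. Guth, Phys. Rev. D {\bf 23}, 347 (1981); A. D. Linde, Phys. Lett. B {\bf 108}, 389 (1982); A. Albrecht and P. J. Steinhardt, Phys. Rev. Lett. {\bf 48}, 1220 (1982).
\bibitem{belinsky} V. A. Belinsky, L. P. Grishchuk, I. M. Khalatnikov and Ya. B. Zeldovich, Phys. Lett. B {\bf 155}, 232 (1985).
\bibitem{CKL} J. J. M. Carrasco, R. Kallosh and A. Linde, arXiv:1506.00936.
\bibitem{CMRV} D. Chowdhury, J. Martin, C. Ringeval and V. Vennin, arXiv:1902.03951.
\bibitem{MST} S. S. Mishra, V. Sahni and A. V. Toporensky, {\em Initial conditions for Inflation in an FRW Universe}, arXiv:1801.04948.
\bibitem{star} A. A. Starobinsky, Phys. Lett. B {\bf 91}, 99 (1980).
\bibitem{higgs} F. Bezrukov and M. Shaposhnikov, Phys. Lett. B {\bf 659}, 703 (2008).
\bibitem{planar} H. Shinkai and K. Maeda, arXiv:gr-qc/9402022.
\bibitem{East} W. E. East, M. Kleban, A. Linde and L. Senatore, JCAP {\bf 09} (2016) 010, arXiv:1511.05143.
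\bibitem{NR} K. Clough {\em et al.}, JCAP {\bf 09} (2017) 025, arXiv:1608.04408; M. Corman and W. E. East, JCAP {\bf 10} (2023) 046, arXiv:2212.04479; M. Elley {\em et al.}, JCAP {\bf 01} (2025) 050, arXiv:2405.03490.
\bibitem{GIS} D. Garfinkle, A. Ijjas and P. J. Steinhardt, Phys. Lett. B {\bf 843}, 138028 (2023).
\bibitem{Shterenberg} J. Shterenberg, D. Garfinkle, A. I. Rosenzweig, D. Shlivko and P. J. Steinhardt, arXiv:2608.24997.
\bibitem{phase} M. R. Gangopadhyay and G. J. Mathews, arXiv:2612.04630.
\bibitem{Joana} C. Joana, arXiv:2211.03534.
\bibitem{KS} M. Kleban and L. Senatore, arXiv:1602.03520.
\bibitem{AR} H. Andr\'easson and H. Ringstr\"om, arXiv:1306.6223.
\bibitem{Rad} K. Radermacher, {\em On the Cosmic No-Hair Conjecture in $T^2$-symmetric non-linear scalar field spacetimes}, arXiv:1712.01801.
\bibitem{WS} J. Wang and L. Senatore, arXiv:2111.09257.
\bibitem{Gowdy} R. H. Gowdy, Ann. Phys. {\bf 83}, 203 (1974).
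\bibitem{maxp} S. Agmon, L. Nirenberg and M. H. Protter, Comm. Pure Appl. Math. {\bf 6}, 455 (1953); H. F. Weinberger, Ann. of Math. {\bf 64}, 505 (1956); M. H. Protter, Trans. Amer. Math. Soc. {\bf 87}, 119 (1958).
\bibitem{telegraph} J. Mawhin, R. Ortega and A. M. Robles-P\'erez, J. Differential Equations {\bf 208}, 42 (2005).
\bibitem{HW} A. Herderschee and A. C. Wall, arXiv:2510.01554.
\bibitem{Ringstrom} H. Ringstr\"om, {\em The Cauchy Problem in General Relativity} (European Mathematical Society, 2009).
\end{thebibliography}

\end{document}
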